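\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Tame cubic polynomials and pencils on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brieskorn lattice of a Lefschetz pencil on an arbitrary complex projective manifold is, up to a shift, a direct factor of the Brieskorn lattice of a cubic polynomial without singularities at infinity. For a function satisfying Malgrange's condition on a torus or on an affine complete intersection, the lattice is realized exactly. We deduce that several basic theorems on isolated singularities, including the existence of a Frobenius structure on the universal unfolding, fail for tame polynomials.
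\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f$ be a regular function on a complex affine manifold $U$ of dimension $n$. The difference equations satisfied by the periods $\int f^s\omega$, and the differential equations satisfied by the periods $\int e^{-f/\theta}\omega$, are both read off from the \emph{Brieskorn lattice}
\[
G_0(U,f)=\Omega^n(U)[\theta]\big/(\theta d-df\wedge)\,\Omega^{n-1}(U)[\theta].
\]
When $f$ is cohomologically tame, C.~Sabbah \cite{Sab} proved that this lattice behaves like that of an isolated singularity: it is free of finite rank, it is self-dual, it induces a Hodge filtration and it has a good basis. His results are sharpest for $U=\CC^n$, and tame polynomials are usually regarded as the global counterpart of germs.

The lattices of germs are, however, very special. The Dynkin diagram of a germ is connected \cite{Gab}, its smallest spectral number is simple, and its universal unfolding is a Frobenius manifold (K.~Saito, M.~Saito; see \cite{Sai,Her}). A.~Douai and C.~Sabbah \cite{DS} obtained a Frobenius structure for convenient nondegenerate Laurent polynomials. For other tame functions their construction needs a homogeneous primitive section, which has to be found case by case. In order to know how far the analogy goes, one has to know which lattices come from tame polynomials.

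We show that polynomials, even of degree three, are about as general as one could ask. Let $X$ be any projective manifold and let $f=s_1/s_0$ be a Lefschetz pencil on $X$, regarded as a function on the complement $U$ of the smooth member $s_0=0$. We construct a cubic polynomial $P$ in $n+2k$ variables, satisfying Malgrange's condition at infinity, such that
\[
G_0(\CC^{n+2k},P)\simeq\theta^kG_0(U,f)\oplus G_0'
\]
as modules with connection (theorem \ref{thm:main}). The same holds for any function which is nondegenerate along a normal crossing divisor at infinity. If $U$ is a torus or an affine complete intersection, and more generally if its tangent bundle is hyperbolic in $K$-theory, then any $f$ satisfying Malgrange's condition is allowed and one can take $G'_0=0$ (theorem \ref{thm:exact}). Thus the vanishing cohomology of every Lefschetz pencil occurs in the cohomology of the fibres of a tame cubic, and every convenient nondegenerate Laurent polynomial has the lattice of a tame cubic. In \S\ref{sec:ex} we give explicit tame polynomials in three variables for which the three local theorems above fail.

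The basic operation replaces $f$, restricted to $g=0$, by $f+\lambda\cdot g$. That this preserves twisted de~Rham cohomology is classical, and goes back to Dwork and Katz; see \cite{AS,DMSS}. Two points remain. The first is tameness: $f+\lambda\cdot g$ may well have singularities at infinity in the given coordinates, and we show that they disappear when the multipliers are given a large weight. The second is that an affine manifold is in general not a complete intersection, its tangent class being an obstruction. We remove this obstruction by a finite cover, built in the spirit of Bloch and Gieseker \cite{BG}, and by adding a quadratic form. The final lowering of the degree by means of new variables is the device familiar from \cite{BCW}.

This is not a classification. We do not know whether $G'_0$ can always be taken to be zero, and we do not treat arbitrary cohomologically tame functions on arbitrary manifolds. The question raised in \cite[\S8]{Sab}, whether an M-tame polynomial is cohomologically tame, also remains open.

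\medskip
Part~I studies the effect of Lagrange multipliers on tameness and on the lattice. Part~II constructs the covers and proves the realization theorems.

An \emph{affine manifold} is a smooth affine variety over $\CC$, of pure dimension at least one, not necessarily connected. References to \cite{Sab} follow the numbering of the arXiv version.

\part{Lagrange multipliers and tameness}

\section{Malgrange's condition and the Brieskorn lattice}

Let $U\subset\CC^N$ be a closed affine submanifold and let $f\in\cO(U)$. For positive integers $w=(w_1,\dots,w_N)$, put $\rho_w(x)=1+\sum_i|x_i|^{1/w_i}$.

\begin{definition}
We say that $f$ satisfies $(\mathrm M_w)$ if for every $R>0$ there exist a constant $C$ and a compact set $K\subset U$ with the following property: at every $x\in U\setminus K$ with $|f(x)|\le R$ there is a vector $v\in T_xU$ such that
\[
df(v)=1,\qquad |v_i|\le C\rho_w(x)^{w_i}\quad(1\le i\le N).
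\]
When all the weights are $1$ we write $(\mathrm M)$. We call $f$ a \emph{Malgrange function} if it satisfies $(\mathrm M)$ for some closed embedding of $U$.
\end{definition}

Condition $(\mathrm M)$ is Malgrange's condition: $\nm x\,\nm{df_x}$ is bounded from below at infinity when $f$ is bounded. For a polynomial in its standard coordinates, it is equivalent to cohomological tameness with respect to the standard compactification, and it implies M-tameness (see \cite{Par}, \cite{NZ} and \cite[\S8]{Sab}). It is weaker than tameness in the sense of \cite{Bro}. A Malgrange function has finitely many critical points, since its critical set is algebraic and bounded.

\begin{lemma}\label{lem:weights}
Assume $(\mathrm M_w)$ and let $\Delta$ be a common multiple of the $w_i$. Then $f$ satisfies $(\mathrm M)$ for the embedding of $U$ given by the nonconstant monomials of weight $\le\Delta$.
\end{lemma}

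\begin{proof}
If $y$ denotes the vector of these monomials, then $1+\nm y$ is comparable to $\rho_w^\Delta$. For $v$ as in the definition, $\nm{dy(v)}=O(\rho_w^\Delta)$.
\end{proof}

Recall that $f$ is \emph{cohomologically tame} if it extends to a proper map $\bar f:X\to\CC$, with $j:U\hookrightarrow X$ open and $X$ quasi-projective, such that for every $c$ the complex $\phi_{\bar f-c}Rj_*\QQ_U$ is supported on finitely many points of $U$. The next lemma is well known for polynomials \cite{Par}.

\begin{lemma}\label{lem:cohtame}
A Malgrange function is cohomologically tame.
\end{lemma}

\begin{proof}
Assume $(\mathrm M)$ and let $X$ be the closure of the graph of $f$ in $\PP^N\times\CC$. Let $(q,c)\in X\setminus U$, and let $B_\delta$ be the Fubini--Study ball of radius $\delta$ centred at $q$. Up to a shift, the stalk of the vanishing cycles at $(q,c)$ is the cohomology of the pair
\[
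\Pi_\delta=\bigl(U\cap B_\delta\cap\{|f-c|<\eta\},\ U\cap B_\delta\cap\{f=c'\}\bigr),
\]
where $0<|c'-c|<\eta\ll\delta\ll1$. For $\eta$ small, the inclusion $\Pi_{\delta/2}\subset\Pi_\delta$ induces an isomorphism in cohomology.

Let $v$ be the smooth vector field of smallest Euclidean norm with $df(v)=1$. Near $(q,c)$ its norm is $O(\nm x)$. Hence its Fubini--Study length is bounded, and its trajectories do not reach infinity in finite time. Move a point $x$ of $\Pi_{\delta/2}$ for unit time along the constant multiple $(c'-f(x))v$. Then $f$ runs along the segment from $f(x)$ to $c'$, and the point is displaced by $O(\eta)<\delta/2$. The inclusion $\Pi_{\delta/2}\subset\Pi_\delta$ is therefore homotopic, relative to the fibre $f=c'$, to a map into that fibre. It induces zero, so the stalk vanishes.
\end{proof}

\subsection*{The lattice}
Let $n=\dim U$. The forms $\iota_\xi\omega$, with $\xi$ a regular vector field and $\omega\in\Omega^n(U)$, span $\Omega^{n-1}(U)$. Hence $G_0(U,f)$ is the quotient of $\Omega^n(U)[\theta]$ by the $\CC[\theta]$-submodule generated by the elements
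\begin{equation}\label{eq:rel}
\theta\cL_\xi\omega-\xi(f)\,\omega .
\end{equation}
It carries the operator $t=\theta^2\partial_\theta$, given by $t(\theta^j\omega)=\theta^jf\omega+j\theta^{j+1}\omega$. \emph{Morphisms of lattices will be $\CC[\theta]$-linear and will commute with $t$.} We put $G(U,f)=G_0(U,f)[\theta^{-1}]$.

If $f$ has isolated critical points, the complex $(\Omega^\bullet(U),df\wedge)$ has cohomology in degree $n$ only. Then $G_0$ has no $\theta$-torsion, and it is the lattice of $G$ considered in \cite[\S10]{Sab}.

\begin{proposition}\label{prop:free}
If $f$ is a Malgrange function, $G_0(U,f)$ is a free $\CC[\theta]$-module whose rank is the sum $\mu$ of the Milnor numbers of $f$.
\end{proposition}

\begin{proof}
For $n\ge2$ this is \cite[cor.~10.2]{Sab}, together with lemma \ref{lem:cohtame}. For $n=1$, condition $(\mathrm M)$ fails at any puncture where $f$ is bounded. So $f$ is finite, $\Omega^1(U)$ has finite type over $\CC[t]$, and \cite[prop.~2.1]{Sab} applies.
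\end{proof}

The lattice $\theta^kG_0\subset G$ has the spectrum of $G_0$ translated by $k$.

\section{How to remove a constraint}

Let $W$ be an affine manifold and $E$ a vector bundle of rank $k$ on $W$. Let $g$ be a section of $E$ which is transversal to the zero section, and whose zero set $Z$ is nonempty and of positive dimension. Let $\pi:V\to W$ be the total space of the dual bundle $E^*$. For $f\in\cO(W)$ we put
\[
F=f\circ\pi+\langle\lambda,g\rangle\in\cO(V).
\]
The critical points of $F$ lie over $Z$. Near a point of $Z$, trivialize $E$ and take analytic coordinates $(u,g_1,\dots,g_k)$ on $W$. Writing $f=f(u,0)+\sum g_if_i$, we get
\begin{equation}\label{eq:local}
F=f(u,0)+\sum_ig_i\lambda'_i,\qquad\lambda'_i=\lambda_i+f_i .
\end{equation}
So $F$ and $f_{|Z}$ have the same critical points, critical values and singularities, up to a nondegenerate quadratic form.

\begin{proposition}\label{prop:lagrange}
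Assume that $f_{|Z}$ satisfies $(\mathrm M)$ for the embedding induced by a closed embedding $W\subset\CC^N$. Then
\begin{enumerate}
\item $F$ is a Malgrange function. If $W=\CC^N$ and $E$ is trivial, $F$ satisfies $(\mathrm M_w)$ in the coordinates $(x,\lambda)$ for suitable weights;
\item $G_0(V,F)\simeq\theta^kG_0(Z,f_{|Z})$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $(1)$]
Realize $E^*$ as the image of an idempotent $m\times m$ matrix $e(x)$ with entries in $\cO(W)$, taking the identity matrix if $E$ is trivial. Then
\[
V=\{(x,\lambda)\in W\times\CC^m\mid e(x)\lambda=\lambda\},
\]
the section $g$ is a map $W\to\CC^m$ with ${}^te\,g=g$, and $F=f+\lambda\cdot g$. For $\dot x\in T_xW$, the vector $(\dot x,de(\dot x)\lambda)$ is tangent to $V$, because $e\,de\,e=0$. We call it the \emph{lift} of $\dot x$. For the same reason, the value of $dF$ on the lift is
\[
df(\dot x)+\lambda\cdot dg(\dot x).
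\]

Put $\rho=2+\nm x$, so that any polynomial in $x$ is bounded by a power of $\rho$. We shall find an integer $K$ with the following property. For each $R$, at all points of $\{|F|\le R\}$ outside a compact set, there is a tangent vector with
\begin{equation}\label{eq:goal}
|dF(\dot x,\dot\lambda)|\ge\tfrac12,\qquad\nm{\dot x}=O(\rho),\qquad\nm{\dot\lambda}=O(\rho^K).
\end{equation}
This gives $(\mathrm M_w)$ with weight $1$ on $x$ and weight $K$ on $\lambda$, and (1) follows by lemma \ref{lem:weights}.

The ideal $I$ of $Z$ in $\cO(W)$ is generated by the components of $g$. Since $W$ is affine and $g$ is transversal, we can choose:
\begin{itemize}
\item vector fields $\xi_1,\dots,\xi_m$ on $W$ such that $dg(\xi_j)$ is congruent modulo $I$ to the $j$th column of ${}^te$;
\item vector fields $\eta_1,\dots,\eta_l$ on $W$ which are tangent to $Z$, and $1$-forms $\alpha_1,\dots,\alpha_l$ on $Z$, such that $v=\sum\alpha_j(v)\eta_j$ for all $v\in TZ$.
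\end{itemize}
We represent all these objects, as well as $f$, $g$ and $e$, by polynomials on $\CC^N$. For $\lambda\ne0$ put $u=\sum\bar\lambda_j\xi_j/\nm\lambda^2$. We have $\lambda\cdot{}^te\bar\lambda=\nm\lambda^2$. So there is an integer $c$ such that, on $V$,
\begin{equation}\label{eq:est}
\begin{gathered}
\nm e\le\rho^c,\qquad\nm{de(u)\lambda}\le\rho^c,\\
\nm u+|df(u)|\le\rho^c/\nm\lambda,\qquad|\lambda\cdot dg(u)-1|\le\rho^c\nm g .
\end{gathered}
\end{equation}
By the global \L ojasiewicz inequality \cite[lemma~2]{Hor}, we may also assume that, for some $p\geq1$,
\[
\operatorname{dist}(x,Z)^p\le\rho^c\nm{g(x)}\qquad(x\in W).
\]
Put $b=c+2$. An integer $a\ge b$ will be fixed in the third case below.

\smallskip
\emph{First case: $\nm g\ge\rho^{-a}$.} Take $\dot x=0$ and $\dot\lambda=e\bar g/\nm g^2$. Then $dF=1$ and $\nm{\dot\lambda}\le\rho^{a+c}$.

\smallskip
\emph{Second case: $\nm g<\rho^{-a}$ and $\nm\lambda\ge\rho^b$.} Take the lift of $u$. By \eqref{eq:est} we have $|dF-1|\le2\rho^{-2}\le\frac12$, $\nm{\dot x}\le1$ and $\nm{\dot\lambda}\le\rho^c$.

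\smallskip
\emph{Third case: $\nm g<\rho^{-a}$ and $\nm\lambda<\rho^b$.} Outside a large compact set, $\rho$ is now large. Let $z\in Z$ be a point nearest to $x$, so that $\nm{x-z}\le\rho^{(c-a)/p}\le1$. For a unit vector $v\in T_zZ$ put $v'=\sum\alpha_j(v)\eta_j(x)\in T_xW$. The components of $dg(\eta_j)$ belong to $I$. Hence the four quantities
\[
|f(z)-F(x,\lambda)|,\quad\nm{v'-v},\quad|df_x(v')-df_z(v)|,\quad|\lambda\cdot dg(v')|
\]
are bounded by $\rho^{c'}(\nm{x-z}+\nm g)$, with $c'$ independent of $a$ and $R$. We fix $a$ so large that this bound is at most $\rho^{-2}$.

Then $|f(z)|\le R+1$. Condition $(\mathrm M)$ gives $v\in T_zZ$ with $df(v)=1$ and $\nm v=O(\rho)$. On the lift of the corresponding vector $v'$ we have $dF=1+O(\rho^{-1})$. Moreover $\nm{v'}=O(\rho)$, and $\nm{de(v')\lambda}$ is bounded by a constant times a power of $\rho$ which does not depend on $R$.

\smallskip
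In the three cases \eqref{eq:goal} holds with the same sufficiently large $K$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Let $\Lambda=\Omega_W^{\dim W}\otimes\det E$. The canonical bundle of $V$ is $\pi^*\Lambda$, and that of $Z$ is $\Lambda_{|Z}$, by adjunction. For a form $\omega$ of top degree on $Z$, choose an extension $\wt\omega\in\Gamma(W,\Lambda)$ and put
\[
\Phi(\omega)=[\pi^*\wt\omega]\in G_0(V,F).
\]

This does not depend on the extension. Indeed, a section of $\Lambda$ vanishing on $Z$ is a sum of terms $\langle\varepsilon,g\rangle\sigma$, with $\varepsilon\in\Gamma(E^*)$ and $\sigma\in\Gamma(\Lambda)$. The vertical translation field $\partial_\varepsilon$ satisfies $\cL_{\partial_\varepsilon}\pi^*\sigma=0$ and $\partial_\varepsilon F=\langle\varepsilon,g\rangle$, so these terms give relations \eqref{eq:rel}.

We extend $\Phi$ by $\CC[\theta]$-linearity, and we check that it kills the relations on $Z$. Let $\xi$ be a vector field on $Z$, extended to $W$, and let $\nabla$ be an algebraic connection on $E$. As $\nabla_\xi g$ vanishes on $Z$, it can be written $Ag$ with $A\in\operatorname{End}E$. The operator $\nabla_\xi-A$ defines a vector field $\hat\xi$ on $V$ over $\xi$, by the rule
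\[
\hat\xi\langle\lambda,\sigma\rangle=\langle\lambda,(\nabla_\xi-A)\sigma\rangle\qquad(\sigma\in\Gamma(E)).
\]
Thus $\hat\xi F=\xi(f)\circ\pi$.

In a local frame of $E$, let $B$ be the matrix of $\nabla_\xi-A$. Then $\xi(g)=-Bg$. Hence $\cL_{\hat\xi}$ multiplies $d\lambda_1\wedge\dots\wedge d\lambda_k$ by $\operatorname{tr}B$ (modulo forms coming from $W$), while $\cL_\xi$ multiplies $dg_1\wedge\dots\wedge dg_k$ by $-\operatorname{tr}B$ along $Z$. The two traces cancel, so $\cL_{\hat\xi}\pi^*\wt\omega$ is the pull-back of an extension of $\cL_\xi\omega$. The relation attached to $(\xi,\omega)$ is therefore sent to the one attached to $(\hat\xi,\pi^*\wt\omega)$.

Finally, relation \eqref{eq:rel} for the Euler field of the fibres of $\pi$ reads
\[
[\langle\lambda,g\rangle\pi^*\wt\omega]=k\theta[\pi^*\wt\omega].
\]
It follows that $t\Phi=\Phi\circ(t+k\theta)$. In other words, $\Phi\theta^{-k}$ is a morphism of lattices $\theta^kG_0(Z,f_{|Z})\to G_0(V,F)$.

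Both lattices are free of rank $\mu$, by (1) and proposition \ref{prop:free}. By \eqref{eq:local} the morphism is bijective modulo $\theta$, so its determinant does not vanish at $\theta=0$. On $\theta\neq0$ it is a morphism of connections, hence has constant rank. Its determinant is therefore a nonzero constant.
\end{proof}

\section{Reduction to degree three}

The weights which have just appeared can be removed, and the degree lowered at the same time.

\begin{proposition}\label{prop:cubic}
Let $F\in\CC[z_1,\dots,z_N]$ satisfy $(\mathrm M_w)$. There exist $k$ and a cubic polynomial $P$ in $N+2k$ variables such that
\begin{enumerate}
\item $P$ satisfies $(\mathrm M)$ in its own coordinates;
\item a polynomial automorphism takes $P$ to the sum of $F$ and a nondegenerate quadratic form in $2k$ new variables;
\item $G_0(\CC^{N+2k},P)\simeq\theta^kG_0(\CC^N,F)$.
\end{enumerate}
\end{proposition}

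\begin{proof}
Let $\Delta\ge2\max w_i$ be a common multiple of the $w_i$ which bounds the weights of the monomials of $F$. Let $\cM$ be the set of monomials in $z$ of degree $\ge2$ and of weight $\le\Delta$, and let $k=\#\cM$. For $m\in\cM$ introduce variables $y_m$ and $\eta_m$, choose a variable $z_i$ dividing $m$, and put
\[
h_m=y_m-z_i\,y_{m/z_i},
\]
with the convention $y_{z_j}=z_j$. Let $\ell(z,y)$ be the polynomial of degree $\leq1$ obtained from $F$ by replacing each $m\in\cM$ with $y_m$. We define
\[
P=\ell+\sum_{m\in\cM}\eta_mh_m .
\]

By induction on the degree of $m$, we have
\begin{equation}\label{eq:y}
y_m=m(z)+\sum_{m'\in\cM}q_{m,m'}(z)\,h_{m'},
\end{equation}
where each $q_{m,m'}$ is zero or a monomial of weight $<\Delta$. Thus $(z,h)$ is a global system of coordinates on the $(z,y)$-space, and $\ell=F(z)+\sum h_mF_m(z)$, where the $F_m$ have weight $<\Delta$. With $\eta'_m=\eta_m+F_m(z)$ we get
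\[
P=F(z)+h\cdot\eta',
\]
which proves (2). Statement (3) follows from proposition \ref{prop:lagrange}, applied to $\ell$ and $h$, and from lemma \ref{lem:weights}.

Let us prove (1). Put $H=1+\nm{(z,y,\eta)}$ and $\rho=\rho_w(z)$. When $|P|\leq R$ and $H$ is large, we have to find a vector of Euclidean norm $O(H)$ on which $dP=1$. We describe it in the coordinates $(z,h,\eta')$.

If $\nm h\ge1$, take $\dot z=\dot h=0$ and $\dot\eta'=\bar h/\nm h^2$.

Assume now that $\nm h<1$. Formula \eqref{eq:y} for the monomials $z_i^{\Delta/w_i}$ shows that $\rho^\Delta=O(H)$. If $\nm{\eta'}\ge1$, take $\dot z=\dot\eta'=0$ and $\dot h=\bar\eta'/\nm{\eta'}^2$. Then $\dot\eta=0$ and $\nm{\dot y}=O(\rho^\Delta)$.

If $\nm{\eta'}<1$ as well, then $H=O(\rho^\Delta)$, so $\rho$ is large, and $|F(z)|\le R+1$. Take $\dot h=\dot\eta'=0$, and take for $\dot z$ the vector given by $(\mathrm M_w)$. Then $dP=dF(\dot z)=1$, and $\dot z$, $\dot y$, $\dot\eta$ are all $O(\rho^\Delta)$.
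\end{proof}

\part{The lattices of tame cubic polynomials}

\section{Manifolds with hyperbolic tangent class}

For an affine manifold $U$, let $\cH(U)\subset K_0(U)$ be the subgroup generated by the class of the trivial line bundle and by the classes $[E]+[E^*]$, where $E$ runs over the vector bundles of constant rank. We say that $U$ has \emph{hyperbolic tangent class} if $[T_U]\in\cH(U)$. This holds when $T_U$ is stably trivial, for instance for a torus or for a complete intersection in an affine space.

\begin{theorem}\label{thm:exact}
Let $f$ be a Malgrange function on an affine manifold $U$ of dimension $n$ with hyperbolic tangent class. There exist $k\in\mathbb N$ and a cubic polynomial $P$ in $n+2k$ variables, satisfying $(\mathrm M)$, such that
\[
G_0(\CC^{n+2k},P)\simeq\theta^kG_0(U,f).
\]
Moreover, $P$ and $f$ have the same critical values and, up to a nondegenerate quadratic form, the same singularities.
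\end{theorem}

\begin{proof}
On an affine manifold, every bundle $E$ has a complement $E'$ in a trivial bundle, and then $-[E]-[E^*]\equiv[E']+[E'^*]$ modulo $\ZZ$. The assumption therefore gives a bundle $E$ such that $T_U\oplus E\oplus E^*$ is stably trivial.

Embed $U$ in $\CC^N$ so that $f$ satisfies $(\mathrm M)$, and embed the total space $W$ of $E$ as a subbundle of $U\times\CC^m$. Apply proposition \ref{prop:lagrange} to the pull-back of $E$ to $W$ and to its tautological section. We obtain a Malgrange function $f_1$ on the total space $V$ of $E\oplus E^*$, whose lattice is that of $f$ up to a shift. The tangent bundle of $V$ is stably trivial.

We now make $V$ a complete intersection, by a standard argument (compare \cite{MK}). Embed $V$ in some $\CC^{N_1}$ so that $f_1$ satisfies $(\mathrm M)$, and let $I$ be its ideal. The module $I/I^2$ is stably free. After adding coordinates which vanish on $V$, we may assume that it is free, with a basis represented by $g_1,\dots,g_c\in I$. By Nakayama's lemma there is $a\in I$ with $(1+a)I\subset(g_1,\dots,g_c)$. Then the equations
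\[
g_1=\dots=g_c=0,\qquad y(1+a)=1
\]
define $V\times\{1\}\subset\CC^{N_1+1}$ as a scheme, hence transversally. Condition $(\mathrm M)$ is not affected by these constant coordinates.

Extend $f_1$ to a polynomial, and apply proposition \ref{prop:lagrange} to these equations. We obtain a polynomial satisfying $(\mathrm M_w)$ for some $w$, to which we apply proposition \ref{prop:cubic}. Each of the three steps increases the dimension by an even number $2r$ and multiplies the lattice by $\theta^r$. The last assertion follows from \eqref{eq:local}.
\end{proof}

\section{Finite covers of a nondegenerate function}

The following notion is standard in the theory of exponential sums \cite{Katz} and in irregular Hodge theory (see for instance \cite{QZ}).

\begin{definition}
A function $f$ on a connected affine manifold $U$ is \emph{nondegenerate} if $U$ has a smooth projective compactification $X$ such that:
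\begin{enumerate}
\item $D=X\setminus U$ is a simple normal crossing divisor, and is the support of an effective ample divisor;
\item $f$ has a pole along every component $D_i$ of $D$;
\item the divisor $Z$ of zeros of $f$ is transversal to every intersection $D_I=\bigcap_{i\in I}D_i$ with $I\neq\emptyset$.
\end{enumerate}
\end{definition}

No condition is imposed on the critical points of $f$ in $U$.

\subsection*{Examples}
Let $s_0,s_1$ be sections of an ample line bundle on a projective manifold $X$. If the divisor $D$ of $s_0$ is smooth and the divisor of $s_1$ is transversal to it, then $s_1/s_0$ is nondegenerate on $X\setminus D$. This includes all Lefschetz pencils.

A Laurent polynomial which is convenient and nondegenerate in the sense of \cite{Kou} is nondegenerate on the torus. Take for $X$ a smooth projective toric variety whose fan refines the normal fan of the Newton polytope.

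\begin{lemma}\label{lem:nondeg}
A nondegenerate function is a Malgrange function.
\end{lemma}

\begin{proof}
Let $A$ be an effective very ample divisor with support $D$, and embed $U$ in $\CC^N$ by a basis $x_1,\dots,x_N$ of $H^0(X,\cO(A))$. A sequence which tends to $D$ and on which $f$ is bounded can only accumulate on the compact set $Z\cap D$.

Near a point of this set there are coordinates $(u_1,\dots,u_r,z,\dots)$ with $D=\{u_1\cdots u_r=0\}$ and $f=z/u^e$. Let $u^a$ be the local equation of $A$. The functions $u^ax_i$ are holomorphic and have no common zero. The vector field $v=u^e\partial_z$ satisfies $df(v)=1$ and $dx_i(v)=O(|u^a|^{-1})=O(\nm x)$.
\end{proof}

\begin{proposition}\label{prop:cover}
Let $f$ be nondegenerate on $U$. There is a finite surjective morphism $\pi:U'\to U$ of affine manifolds such that $f\circ\pi$ is nondegenerate and $U'$ has hyperbolic tangent class.
\end{proposition}

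\begin{proof}
Let $n=\dim U$. Call a finite surjective morphism $X'\to X$ of connected projective manifolds \emph{admissible} if the scheme-theoretic inverse images of all the $D_I$ and $Z\cap D_I$ are smooth. The pull-back of $f$ by such a morphism is nondegenerate. We perform two admissible covers in succession. Whenever a cover is disconnected, we keep one of its components.

\smallskip
\emph{First step: splitting the tangent class.} Let $q:Y\to X$ be the bundle of complete flags in $T_X$, and let $r$ be the dimension of its fibres. Both $q^*T_X$ and $T_{Y/X}$ are successive extensions of line bundles. Embed $Y$ in a projective space, and let $X_1$ be its intersection with $r$ general hypersurfaces of degree $d>n$.

The map $X_1\to X$ is finite and surjective (compare \cite{KV}). Indeed, containing a given irreducible variety of positive dimension imposes at least $d+1$ conditions on a hypersurface of degree $d$, while the components of the fibres over $X$ form a family of dimension $n$. So each successive hypersurface lowers the dimension of every fibre by one.

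By Bertini's theorem, $X_1$ is smooth and the cover is admissible. The class $[T_{X_1}]=[T_Y]_{|X_1}-r[\cO(d)]$ is an integral combination of classes of line bundles. Let $U_1\subset X_1$ be the inverse image of $U$.

\smallskip
\emph{Second step: cyclic covers.} For a line bundle $M$ on $U_1$ we have $(1-[M])^{n+1}=0$ in $K_0(U_1)$. This can be written
\[
1-[M]=\sum_{d=2}^{n+1}(-1)^d\binom{n+1}{d}\bigl([M]-[M^d]\bigr).
\]
So every line bundle is congruent, modulo $\cH(U_1)$, to an integral combination of classes $[M]-[M^d]$. Furthermore
\[
-\bigl([M]-[M^d]\bigr)\equiv[M^{-1}]-[M^{-d}]\pmod{\cH(U_1)},
\]
so that negative coefficients can be avoided. We thus find line bundles $M_1,\dots,M_l$ on $U_1$ and integers $d_j\ge2$ with
\begin{equation}\label{eq:K}
[T_{U_1}]+\sum_{j=1}^l\bigl([M_j]-[M_j^{d_j}]\bigr)\in\cH(U_1).
\end{equation}

Extend each $M_j$ to $X_1$. After twisting by a large multiple of an ample divisor supported on $X_1\setminus U_1$, which does not change $M_j$ on $U_1$, we may assume that the extension is very ample. Choose general sections $\sigma_j\in H^0(X_1,M_j^{d_j})$. Let $X'$ be the subvariety of the total space of $\bigoplus M_j$ defined by the equations
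\[
v_j^{d_j}=\sigma_j\qquad(1\le j\le l).
\]
By Bertini's theorem, the $\sigma_j$ cut out a normal crossing divisor on $X_1$, and on the inverse image in $X_1$ of each $D_I$ and each $Z\cap D_I$. Hence $X'$ is smooth and $X'\to X_1$ is admissible.

The normal bundle of $X'$ is the pull-back of $\bigoplus M_j^{d_j}$. So the tangent class of the inverse image $U'$ of $U_1$ is the pull-back of the class \eqref{eq:K}, and it belongs to $\cH(U')$.
\end{proof}

\section{The realization theorem}

\begin{theorem}\label{thm:main}
Let $f$ be a nondegenerate function on an affine manifold $U$ of dimension $n$. There exist $k\in\mathbb N$ and a cubic polynomial $P$ in $n+2k$ variables, satisfying $(\mathrm M)$, such that $\theta^kG_0(U,f)$ is a direct factor of the lattice $G_0(\CC^{n+2k},P)$.
\end{theorem}

\begin{proof}
Let $\pi:U'\to U$ be given by proposition \ref{prop:cover}. The pull-back and the trace of differential forms commute with $d$, with $df\wedge$ and with multiplication by $f$. They induce morphisms of lattices
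\[
G_0(U,f)\longrightarrow G_0(U',f\circ\pi)\longrightarrow G_0(U,f),
\]
whose composition is multiplication by $\deg\pi$. So $G_0(U,f)$ is a direct factor of $G_0(U',f\circ\pi)$. By lemma \ref{lem:nondeg}, theorem \ref{thm:exact} applies to $f\circ\pi$.
\end{proof}

\begin{corollary}
Let $f$ and $P$ be as in theorem \ref{thm:main}.
\begin{enumerate}
\item Every nonconstant simple constituent of the local system formed by the spaces $H^{n-1}(f^{-1}(t),\CC)$ is a constituent of the local system formed by the spaces $H^{n+2k-1}(P^{-1}(t),\CC)$. This applies in particular to the vanishing cohomology of any Lefschetz pencil.
\item The system of difference equations of the hypergeometric periods of $f$, that is, the rational Mellin transform of its Gauss--Manin system, is a direct factor of that of $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M_f$ be the degree zero cohomology of the Gauss--Manin system of $f$. As a $\CC[t]\langle\partial_t\rangle$-module, with $\partial_t=\theta^{-1}$, $G(U,f)$ is $M_f[\partial_t^{-1}]$; and for a polynomial we have $M_P=M_P[\partial_t^{-1}]$ (see \cite[\S\S9, 10]{Sab}). Hence $M_f[\partial_t^{-1}]$ is a direct factor of $M_P$. The kernel and the cokernel of $M_f\to M_f[\partial_t^{-1}]$ are sums of copies of $\CC[t]$, which has a constant local system and a zero rational Mellin transform.
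\end{proof}

On a torus no cover is needed. Lemma \ref{lem:nondeg} and theorem \ref{thm:exact} give:

\begin{corollary}
The Brieskorn lattice of any convenient nondegenerate Laurent polynomial is, up to a shift, that of a cubic polynomial satisfying $(\mathrm M)$.\qed
\end{corollary}

\begin{rem*}
If the degree is of no concern, one application of proposition \ref{prop:lagrange} often suffices. For instance, the Landau--Ginzburg mirror of $\PP^n$ has, up to a shift by one, the lattice of the cohomologically tame polynomial $x_0+\dots+x_n+\lambda(x_0\cdots x_n-1)$.
\end{rem*}

\section{Local theorems which fail for tame polynomials}\label{sec:ex}

Both examples below come from a proper function on a plane curve, for which $(\mathrm M)$ is automatic. By proposition \ref{prop:lagrange} they satisfy $(\mathrm M_w)$ for some $w$, so they are cohomologically tame. By proposition \ref{prop:cubic} they can be replaced with cubics satisfying $(\mathrm M)$.

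\subsection*{Frobenius structures}
The base of the universal unfolding of a tame function is, as a germ of a manifold with multiplication and Euler field, the product of the bases attached to its critical points \cite{DS}.

\begin{proposition}
The lattice of the polynomial
\[
F=\lambda x(x-1)+xz^3+(1-x)z^4
\]
is decomposable. The base of its universal unfolding has no Frobenius structure compatible with its multiplication and its Euler field.
\end{proposition}

\begin{proof}
The curve $x(x-1)=0$ consists of two lines, on which $xz^3+(1-x)z^4$ restricts to $z^4$ and to $z^3$. By proposition \ref{prop:lagrange}, the lattice of $F$ is the shifted direct sum of their lattices. The critical points of $F$ have types $A_3$ and $A_2$, and both have critical value $0$; the Dynkin diagram is the disjoint union of $A_3$ and $A_2$.

The second assertion is the familiar obstruction to multiplying Frobenius manifolds of different conformal dimensions (see \cite{Her}). In the coordinates given by the unfoldings $z^4+a_2z^2+a_1z+a_0$ and $z^3+b_1z+b_0$, the Euler field is
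\[
\mathfrak E=a_0\partial_{a_0}+\tfrac34a_1\partial_{a_1}+\tfrac12a_2\partial_{a_2}+b_0\partial_{b_0}+\tfrac23b_1\partial_{b_1}.
\]
Let $\gamma$ be a nondegenerate metric which is invariant under the multiplication and satisfies $\cL_{\mathfrak E}\gamma=\delta\gamma$ for a constant $\delta$. At the origin, $\gamma$ pairs the unit of each local algebra nontrivially with its socle. So $\gamma(\partial_{a_0},\partial_{a_2})\ne0$ and $\gamma(\partial_{b_0},\partial_{b_1})\ne0$. Evaluating $\cL_{\mathfrak E}\gamma=\delta\gamma$ on these two pairs gives $\delta=\frac32$ and $\delta=\frac53$, a contradiction.
\end{proof}

\subsection*{The smallest spectral number}
The construction of \cite{DS} singles out a primitive section by using that the smallest spectral number is simple. This property fails even for irreducible systems.

\begin{proposition}
Let $p(x)$ be a monic polynomial of degree $2g+1\ge3$ with simple roots, and let
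\[
F=x+\lambda\bigl(y^2-p(x)\bigr).
\]
Then $F$ has nondegenerate critical points with distinct critical values, and the connection $G(\CC^3,F)$ is irreducible. The spectrum of $F$ consists of $1$ and $2$, each with multiplicity $g$, and of $3/2$, with multiplicity one.
\end{proposition}

\begin{proof}
Let $U$ be the curve $y^2=p(x)$ and let $f=x$. The critical points of $f$ are nondegenerate, and its critical values are the roots of $p$. By proposition \ref{prop:lagrange} we have $G_0(\CC^3,F)\simeq\theta G_0(U,f)$. The Gauss--Manin system of $f$ is $\CC[t]\oplus\CC[t,1/p]\,p^{-1/2}$. The second summand is simple, so its localized Fourier transform $G(U,f)$ is an irreducible connection.

The forms $e_j=x^jdx/y$, for $0\le j\le2g$, are a basis of $G_0(U,f)$. We have $te_j=e_{j+1}$ for $j<2g$. The relation $(\theta d-dx\wedge)y\equiv0$ gives
\[
te_{2g}=\bigl(x^{2g+1}-p(x)\bigr)\frac{dx}y+\theta\,\frac{p'(x)}2\,\frac{dx}y .
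\]
Thus the matrix of $t$ is $A_0+\theta A_1$, where $A_0$ and $A_1$ are constant and $A_1$ has rank one and trace $g+\frac12$. The monodromy at $\theta=\infty$ therefore has the eigenvalue $1$ with multiplicity $2g$, and the eigenvalue $-1$ with multiplicity one.

By \cite[prop.~1.7]{Sab}, the spectrum of $F$ consists of $2g$ integers and one half-integer. By \cite[cor.~11.1 and cor.~13.2]{Sab}, it is symmetric about $3/2$ and contained in the open interval $]0,3[$. The result follows.
\end{proof}

\end{document}
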